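\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calN}{\mathcal N}
\newcommand{\calE}{\mathcal E}
\newcommand{\calJ}{\mathcal J}
\newcommand{\sfZ}{\mathsf Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Massive waves on black holes without symmetry at late times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ solve the Klein--Gordon equation outside a static black hole that is asymptotically Schwarzschild but need not have any spatial symmetry. Just below the mass threshold the spectral family is hydrogen-like, and infinitely many long-lived states are trapped on Kepler orbits. We describe the resolvent in this regime. Under the usual polynomial resolvent bound at high frequency, we deduce that compactly supported data decay locally at the rate $t^{-5/6}$ in mean square, with an explicit oscillatory tail that is generically nonzero. We also prove the pointwise rate $t^{-111/140+\eps}$. The theorem covers axisymmetric fields on subextremal Kerr. Previous results for this equation required spherical symmetry, and gave the exact rate only for finitely many spherical harmonics. In the proof, precession of the perihelion takes the place of conservation of angular momentum.
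\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the late-time behavior of a scalar field of mass $\mu>0$ outside a black hole of mass $M$. Massless fields obey Price's $t^{-3}$ law, which is known on a large class of stationary spacetimes without symmetry \cite{Hi}. For massive fields, Koyama and Tomimatsu \cite{KT} predicted a much slower, oscillating tail of size $t^{-5/6}$.

The exponent can be guessed from Kepler's laws. Far from the hole, at a frequency $\omega$ close to $\mu$, the equation is that of a hydrogen atom at energy $-\kappa^2$, where $\kappa=\sqrt{\mu^2-\omega^2}$. If $\omega>\mu$, a wave that leaves the hole escapes. If $\omega<\mu$, it follows a long ellipse and returns with an extra phase $2\pi\nu$, where
\begin{equation}\label{eq:nu}
\nu=M(2\omega^2-\mu^2)/\kappa
\end{equation}
is the effective principal quantum number. So one expects the resolvent to look like
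\begin{equation}\label{eq:guess}
R(\omega)\approx\sum_{q\ge0}F_q\,e^{2\pi iq\nu},
\end{equation}
the $q$th term describing waves that have made $q$ round trips. By stationary phase, that term contributes a multiple of $q^{1/3}t^{-5/6}e^{i\Theta_q(t)}F_q$ to the solution, where
\[
\Theta_q(t)=-\mu t+\tfrac32\mu\,(2\pi Mq)^{2/3}\,t^{1/3}.
\]

The difficulty is the sum over $q$. Waves of large angular momentum hardly reach the horizon, and they survive arbitrarily many revolutions. On Schwarzschild and Reissner--Nordstr\"om, Pasqualotto, Shlapentokh-Rothman and Van de Moortel \cite{PSV} proved the $t^{-5/6}$ law for each fixed spherical harmonic. For general data on these spacetimes, Shlapentokh-Rothman and Van de Moortel \cite{SV} proved the upper bound $t^{-5/6+1/23}$. They also showed that the exponent pair conjecture of number theory would give $t^{-5/6+\eps}$. Both papers separate variables.

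The problem without symmetry is the stated motivation for Sussman's work \cite{Su} on hydrogen-like operators. That paper describes the resolvent for $\omega\ge\mu$ and leaves open the side $\omega<\mu$, where the trapping occurs. We treat this side. We justify \eqref{eq:guess}, with $F_q=O(q^{-1+\eps})$, and we deduce the $t^{-5/6}$ law for the full solution in the mean-square sense. Three facts replace separation of variables.
\begin{itemize}
\item A wave that is visible near the hole is absorbed at nearly the rate at which it is seen. Hence the cut-off resolvent is $O((\Im\omega)^{-\eps})$ for every $\eps>0$, despite the stable trapping.
\item Higher multipoles couple all angular momenta, but relativistic precession detunes the Rydberg levels with different $\ell$. This keeps waves from drifting to large $\ell$, so only a few states per level take part.
\item The raising operator of the Coulomb problem makes the resolvent almost periodic in $\nu$.
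\end{itemize}

\subsection{Technical introduction}

Let $X$ be a connected $3$-manifold with compact connected boundary $Y$. We assume that the complement of a compact set is identified with the exterior of a ball in $\bbR^3_x$, and we put $r=|x|$. Let $h$ be a Riemannian metric on $X$, and let $\alpha\in C^\infty(X)$ be positive in the interior $X^\circ$. On the spacetime $-\alpha^2\mathrm dt^2+h$, the Klein--Gordon equation is
\begin{equation}\label{eq:KG}
\partial_t^2\phi+A\phi=0,\qquad A=-\alpha\operatorname{div}_h(\alpha\nabla\,\cdot)+\mu^2\alpha^2 .
\end{equation}
The operator $A$ is self-adjoint on $L^2(X,\mathrm dV)$, where $\mathrm dV=\alpha^{-1}\mathrm dh$. Put $R(\omega)=(A-\omega^2)^{-1}$, and let $S^m$ denote the symbols of order $m$ on $\bbR^3$. Our hypotheses are as follows.
\begin{enumerate}[label=(A\arabic*)]
\item \emph{Nondegenerate horizon.} In normal coordinates at $Y$ we have $h=\mathrm d\rho^2+h_\rho$, where $h_\rho$ and $\alpha/\rho$ are smooth in $\rho^2$, and $\alpha/\rho$ is a positive constant on $Y$.
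\item \emph{Schwarzschild asymptotics.} For some $M>0$ and $\beta\ne4$,
\[
h_{ij}=(1+2M/r)\delta_{ij}+S^{-2},\qquad \alpha^2=1-2M/r+2\beta M^2/r^2+S^{-3}.
\]
\item \emph{High frequencies.} For each $\chi\in C_c^\infty(X^\circ)$, the norms of $\chi R(\omega+i0)\chi$ and of its $\omega$-derivative grow at most polynomially as $\omega\to+\infty$.
\end{enumerate}
The perihelion precession is proportional to $4-\beta$, and Schwarzschild has $\beta=1$.

\begin{theorem}[Main theorem, rough version]
In compact subsets of the exterior, $t^{5/6}\phi(t)$ is asymptotic in mean square to a series $\Re\sum_{q\ge1}e^{i\Theta_q(t)}\Psi_q$, which is nonzero for generic data.
\end{theorem}

\begin{theorem}[Main theorem]\label{thm:main}
Assume (A1)--(A3). Let $\phi$ solve \eqref{eq:KG} with real data $(\phi,\partial_t\phi)|_{t=0}=(\phi_0,\phi_1)\in C_c^\infty(X^\circ)^2$. There are solutions $\Psi_q\in C^\infty(X^\circ)$ of $A\Psi_q=\mu^2\Psi_q$, depending linearly on $f=\phi_1-i\mu\phi_0$, with the following properties. Let $\|\cdot\|_*$ be the norm of $H^k(K)$, for any $k$ and any smooth domain $K\Subset X^\circ$, and let $\eps>0$.
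\begin{enumerate}[label=(\Roman*)]
\item We have $\|\Psi_q\|_*\le Cq^{-2/3+\eps}$, and for every $Q\ge1$,
\[
\limsup_{T\to\infty}\frac1T\int_T^{2T}\Big\|\,t^{5/6}\phi(t)-\Re\sum_{q=1}^Qe^{i\Theta_q(t)}\Psi_q\Big\|_*^2\dd t\le CQ^{-1/3+\eps}.
\]
\item For all $t\ge1$, we have $\|\phi(t)\|_*\le Ct^{-111/140+\eps}$.
\item If all the $\Psi_q$ vanish, then $f=(A-\mu^2)u_0$ for some $u_0\in C^\infty(X^\circ)$ that vanishes for large $r$. Such $f$ form a proper subspace of $C_c^\infty(X^\circ)$.
\end{enumerate}
Without (A3), the same statements hold with $1_{[0,\omega_1^2]}(A)\phi$ in place of $\phi$, for any $\omega_1>\mu$.
\end{theorem}

The functions $e^{\pm i\Theta_q}$ are asymptotically orthogonal on $[T,2T]$. By unique continuation, a nonzero $\Psi_q$ does not vanish on any open set. So the theorem gives the following.

\begin{corollary}[The exact rate]
As $T\to\infty$,
\[
\frac1T\int_T^{2T}t^{5/3}\|\phi(t)\|_*^2\dd t\longrightarrow\frac12\sum_{q\ge1}\|\Psi_q\|_*^2<\infty ,
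\]
and the limit is positive outside a proper subspace of data. In particular, for every $\lambda_0>0$, the bound $\|\phi(t)\|_*\le\lambda_0t^{-5/6}$ holds on $[T,2T]$ outside a set of measure $O(T/\lambda_0^2)$.
\end{corollary}

\begin{remark}[Examples]
Subextremal Reissner--Nordstr\"om with charge $e$ satisfies (A1) and (A2), with $\beta=1+e^2/2M^2$. On subextremal Kerr, let $\alpha$ and $h$ be the lapse and the induced metric of the Boyer--Lindquist slices. They satisfy (A1) and (A2), with $\beta=1$ and $r=r_{\rm BL}-M$. The shift is a multiple of the axial Killing field, so axisymmetric Klein--Gordon fields on Kerr solve \eqref{eq:KG}. For them, (A3) is needed only on axisymmetric functions. Some restriction on Kerr is necessary, since non-axisymmetric massive fields can grow exponentially \cite{SR}.
\end{remark}

\begin{remark}[On (A3)]
This is the kind of high-energy hypothesis made in \cite{Hi}. The mass is a lower-order term there, and only null geodesics matter. When the trapped null geodesics are normally hyperbolic, such bounds come from the estimates of \cite{WZ} at the trapped set, of \cite{Va} at the horizon and of \cite{VZ} at infinity, glued as in \cite{DV}. This is the case in the examples above and for their small perturbations. We do not reprove these estimates.
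\end{remark}

Part (I) appears to be new even on Schwarzschild, and we know of no earlier polynomial decay rate for \eqref{eq:KG} on a black hole without spherical symmetry. The exponent $111/140=0.7928\ldots$ in (II) is slightly better than the exponent $0.7898\ldots$ of \cite{SV}, but this only reflects the choice of exponent pair.

We note three limitations.
\begin{enumerate}
\item We do not prove the rate $t^{-5/6}$ at \emph{every} time. As in \cite{SV}, this leads to open problems on exponential sums.
\item The set $K$ and the support of the data stay away from the horizon.
\item We do not treat superradiant modes.
\end{enumerate}

Tails of size $t^{-5/6}$ have also been proved for Dirac fields of bounded angular momentum on Kerr--Newman \cite{FKSY}, and for a radially forced Coulomb model \cite{CLT}. The threshold theory of attractive long-range potentials is developed in \cite{FS,Su}. Several of our ideas are borrowed. The estimate at the horizon adapts the energy method of \cite{CV,Da}, and Lemma \ref{lem:kato} is a damped form of Kato smoothness \cite{Ka}. Periodicity in $\nu$ is the principle behind quantum defect theory \cite{Se}, and the raising operator is classical \cite{IH}. In celestial mechanics, precession is known to suppress changes of eccentricity \cite{Na}. The use of exponent pairs in this problem is due to \cite{SV}.

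\subsection{Preliminaries and outline}

We write $\lambda=\omega^2$ and $\eta=\Im\lambda$. The relation $a\lessapprox b$ means that $a\le C_\eps\eta^{-\eps}b$ for every $\eps>0$. The symbol $\eps$ may change from line to line. We write $\|\cdot\|_U$ for the norm of $L^2(U)$, and $(u,v)=\int uv\dd V$ for the \emph{bilinear} pairing. The resolvent is symmetric for this pairing.

In the Euclidean end $\mathrm dV=\varrho\dd x$, with $\varrho=1+4M/r+S^{-2}$. By (A2), $\alpha\sqrt{\det h}\,h^{ij}=\delta^{ij}+S^{-2}$. Therefore
\begin{equation}\label{eq:end}
\varrho\,(A-\lambda)=P_0+W,\qquad P_0=-\Delta-\frac{\gamma}{r^2}-\frac{\sfZ}r+\kappa^2,\qquad W=\partial_iw^{ij}\partial_j+w_0+\kappa^2w_1 .
\end{equation}
Here $w^{ij},w_1\in S^{-2}$, $w_0\in S^{-3}$, and
\[
\sfZ=2M\mu^2-4M\kappa^2=2\kappa\nu,\qquad \gamma=(8-2\beta)M^2\mu^2\ne0 .
\]
Near $\omega=\mu$ we use $\nu$ as a coordinate. We have $\kappa=M\mu^2\nu^{-1}(1+O(\nu^{-2}))$, a convergent expansion with real coefficients. Hence $|\mathrm d\omega/\mathrm d\nu|\asymp|\nu|^{-3}$, and $\eta\asymp|\nu|^{-3}\Im\nu$ when $0<\arg\nu\le0.49\pi$.

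Rescale lengths and times so that the constant in (A1) is $1$. The optical metric $\alpha^{-2}h$ is then even asymptotically hyperbolic. In its normal coordinates $(-\infty,\sigma_0]_\sigma\times Y$, after conjugation by a density,
\[
A=-\partial_\sigma^2+Q(\sigma),\qquad Q(\sigma)=e^{2\sigma}(\Delta_\sigma+V).
\]
Here $\Delta_\sigma\ge0$ is elliptic and in divergence form with respect to a fixed density on $Y$. Its coefficients and $V$ are smooth in $e^{2\sigma}$. Taking $\sigma_0$ negative enough, we have
\begin{equation}\label{eq:Q}
Q'-\theta Q\ge-Ce^{2\sigma}\qquad\text{for }0\le\theta\le3/2 .
\end{equation}

The sources $f,g$ are supported in a fixed compact subset of $X^\circ$. We choose $\sigma_0$ and a large $r_0$ so that this set avoids $\{\sigma\le\sigma_0\}$ and $\{r\ge r_0/4\}$. Let $K_\rho$ be the compact set left after removing $\{\sigma<\sigma_0-5\}$ and $\{r>\rho\}$. Let $\chi=\chi(r)\in[0,1]$ be smooth, equal to $0$ for $r\le r_0$ and to $1$ for $r\ge3r_0/2$.

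In \S\ref{sec:horizon} we prove the subpolynomial resolvent bound and dispose of all frequencies except those just below $\mu$. In \S\ref{sec:below} we bound the time a wave spends far from the hole. In \S\ref{sec:threshold} we prove \eqref{eq:guess}, and in \S\ref{sec:proof} we return to the time domain. Two facts about the radial Coulomb equation are proved in the appendix.

\section{The situation at the horizon}\label{sec:horizon}

\begin{proposition}\label{prop:carleman}
Let $\Re\lambda$ range over a compact subset of $(0,\infty)$, let $0<\eta\le1$, and let $u=(A-\lambda)^{-1}f$. There is a constant $C$ such that, for every large $\rho$ and all $\tau\ge\tau_\rho$,
\begin{equation}\label{eq:three}
\|u\|_{K_{2r_0}}\le C_\rho\big(e^{C\tau}\|f\|+(C/\rho)^\tau\|u\|_{K_{3\rho}}\big).
\end{equation}
Consequently $\|u\|_U\lessapprox\|f\|$ for every $U\Subset X^\circ$.
\end{proposition}

\begin{proof}
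Put $\calE^2=\|f\|^2+\|f\|\,\|u\|_{K_{2r_0}}$. Pairing the equation with $\bar u$ gives $\eta(\|u\|^2+\|A^{1/2}u\|^2)\lesssim\calE^2$.

\emph{Step 1: the collar.} Let $\varphi=-\tau e^{\sigma/2}$ and $\psi=\varphi'^2-\varphi''$. Then $\tau^2e^\sigma/4\le\psi'\le\psi$. Let $\chi_0(\sigma)$ equal $1$ for $\sigma\le\sigma_0-2$ and $0$ for $\sigma\ge\sigma_0-1$. The function $v=\chi_0e^\varphi u$ satisfies
\[
v''-2\varphi'v'+(\psi+\lambda-Q)v=G,\qquad G=e^\varphi[\partial_\sigma^2,\chi_0]u .
\]
Using the norm of $L^2(Y)$, set
\[
\mathcal F=\|v'\|^2+\langle(\psi+\Re\lambda-Q)v,v\rangle,\qquad w=(\Re\lambda+\psi)^{-3/2},\qquad \theta=-w'/w\in(0,\tfrac32).
\]
Then
\[
w^{-1}(w\mathcal F)'=(4\varphi'-\theta)\|v'\|^2-\tfrac12\psi'\|v\|^2-\langle(Q'-\theta Q)v,v\rangle+2\Re\langle v',G-i\eta v\rangle .
\]
By \eqref{eq:Q}, the third term on the right is at most $\frac14\psi'\|v\|^2$ for large $\tau$. Since $u$ has finite energy, $w\mathcal F\to0$ along a sequence $\sigma\to-\infty$. Integrating, and using $\varphi'<0$, we get
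\[
\int w\psi'\|v\|^2\dd\sigma\lesssim\int w|\varphi'|^{-1}\|G\|^2\dd\sigma+\tau\calE^2 .
\]
The weight $\varphi$ is decreasing. So, by interior elliptic estimates,
\[
\|u\|_{\{\sigma_0-5\le\sigma\le\sigma_0-3\}}\le e^{C\tau}\calE+e^{-c\tau}\|u\|_{K_{2r_0}} .
\]

\emph{Step 2: the compact part.} We use the interpolation inequality for second order elliptic operators \cite{LR}. If $U_0\subset U\Subset U'\Subset X^\circ$ are nonempty open sets and $U'$ is connected, it says that for large $\tau$
\[
\|u\|_U\le e^{C\tau}(\|u\|_{U_0}+\|f\|)+e^{-\tau}\|u\|_{U'} .
\]
Take $U_0=\{\sigma_0-4<\sigma<\sigma_0-3\}$, and apply Step 1 with a large multiple of $\tau$. This gives
\begin{equation}\label{eq:step2}
\|u\|_{K_{r_0}}\le e^{C\tau}\calE+e^{-\tau}\|u\|_{K_{2r_0}} .
\end{equation}

\emph{Step 3: the end.} Let $s=\log r$ and $\varphi=-s+e^{-s}$. Up to a positive factor, the principal symbol of $A$ is that of the cylinder $\bbR_s\times\mathbb S^2$, with relative error in $S^{-2}$. On the characteristic set of the conjugated operator, H\"ormander's bracket is therefore at least $c\tau^3\varphi_{ss}-C\tau^3r^{-2}$. This is positive for $r\ge r_0/2$, because $\varphi_{ss}=1/r$. So the Carleman estimate with weight $e^{\tau\varphi}$ holds on $\{r_0/2\le r\le2\rho\}$ for $\tau\ge\tau_\rho$ \cite[Theorem 28.2.3]{Ho}. Applied to a cutoff of $u$, it gives
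\[
\|u\|_{K_{2r_0}}\le C_\rho e^{C\tau}\big(\|u\|_{K_{r_0}}+\rho^{-\tau}\|u\|_{K_{3\rho}}\big),
\]
with $C$ independent of $\rho$. Insert \eqref{eq:step2}, with a large multiple of $\tau$, and absorb the terms $\|u\|_{K_{2r_0}}$, including the one in $\calE$. This proves \eqref{eq:three}.

Finally, use $\|u\|\le\|f\|/\eta$ and take $\tau=\tau_\rho+\log(1/\eta)/\log(\rho/C)$. Since $\rho$ is arbitrary, $\|u\|_{K_{2r_0}}\lessapprox\|f\|$. Enlarging $K_{2r_0}$ handles any $U$.
\end{proof}

Let $A_H$ be obtained from $A$ by capping off the Euclidean end. Let $A_\infty$ be obtained by extending $A$ from $\{r\ge r_0/4\}$ to an operator of the same form on $\bbR^3$. Call their resolvents $R_H$ and $R_\infty$. We use three known facts about these resolvents, cut off to compact sets on both sides.
\begin{enumerate}[label=(\alph*)]
\item $R_H$ continues meromorphically across $\bbR$ \cite{MM,Va}. Steps 1 and 2 above apply to $A_H$, so it has no nonzero real poles.
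\item $R_\infty$ is meromorphic near $(-\mu,\mu)$, and is $C^1$ up to $\{|\omega|>\mu\}$ from above \cite{JMP}.
\item For $f\in C_c^\infty(\bbR^3)$, the function $R_\infty(\omega+i0)f$ is smooth on $[\mu,\mu+c]_\omega\times\bbR^3$, and it depends continuously on $f$ \cite[Theorem 1.2 and Proposition 6.3]{Su}.
\end{enumerate}
Fact (c) applies because $\alpha A_\infty\alpha^{-1}-\mu^2$ is the Laplacian of a metric $(1+4M/r)\delta+S^{-2}$ plus a potential $-2M\mu^2/r+S^{-2}$.

Let $\chi_H(\sigma)$ equal $1$ for $\sigma\le\sigma_0-1$ and $0$ for $\sigma\ge\sigma_0$. Let $u=R(\omega)f$ and $u'=R(\omega')g$. Since $\chi_Hu=R_H(\omega)[A,\chi_H]u$, we have
\begin{equation}\label{eq:glue}
(\chi_Hu',\chi_Hu)=\Big([A,\chi_H]u',\ \frac{R_H(\omega)-R_H(\omega')}{\lambda-\lambda'}[A,\chi_H]u\Big),
\end{equation}
with a derivative on the right if $\lambda=\lambda'$. The same identity holds for $\chi$ and $R_\infty$. By (a), if $\omega$ and $\omega'$ are close to a given nonzero real number, then
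\begin{equation}\label{eq:hor}
|(\chi_Hu',\chi_Hu)|\lesssim\|u\|_{K_{2r_0}}\|u'\|_{K_{2r_0}} .
\end{equation}

\begin{proposition}\label{prop:away}
The cut-off resolvent of $A$ continues holomorphically across $(-\mu,\mu)$. It is locally Lipschitz up to $(\mu,\infty)$ from above, and its boundary value is uniformly Lipschitz on $(\mu,\mu+1]$.
\end{proposition}

\begin{proof}
Glue $R_H$ and $R_\infty$ into a parametrix and apply the analytic Fredholm theorem. This gives a meromorphic continuation near $(-\mu,\mu)$. Proposition \ref{prop:carleman} excludes nonzero real poles. There is no pole at $0$ because $A\ge\mu^2\alpha^2$, which bounds the cut-off resolvent on the imaginary axis.

For $\omega$ close to a point of $(\mu,\infty)$, we have $\chi u=R_\infty[A,\chi]u$. So (b) and interior regularity give $\|u\|_{K_{3\rho}}\le C_\rho'(\|u\|_{K_{2r_0}}+\|f\|)$. Taking $\rho>2C$ and $\tau$ large in \eqref{eq:three}, we get $\|u\|_{K_{2r_0}}\lesssim\|f\|$. Next, $\partial_\lambda(g,R f)=(Rg,Rf)$, and this is bounded by \eqref{eq:glue} and its analogue for $\chi$. By (c), the limits of these bounds on the real axis are uniform as $\omega\downarrow\mu$.
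\end{proof}

\section{Estimates below threshold}\label{sec:below}

In this section $N=\Re\nu$ is large and $y=\Im\nu$ is positive and bounded. Thus $\eta\asymp yN^{-3}$, and in particular $N^\eps\lesssim\eta^{-\eps}$. Let $u=R(\omega)f$, and define
\[
\calN=\calN_f(\nu)=\|f\|^2+\|u\|_{K_{2r_0}}^2+\|r^{-3/4}u\|^2_{\{r\ge r_0\}} .
\]
The weight $r^{-3/4}$ is the critical one for a zero-energy Coulomb wave. Our aim is to show that $\calN\lessapprox\|f\|^2$ on average over each period of $\nu$.

For $r\ge C_0N^2$, the zeroth order term in \eqref{eq:end} has real part at least $cN^{-2}$. By Agmon's estimate, $u$ decays there at the rate $e^{-cr/N}$. Combine this with interior estimates on balls of radius $\min(r^{1/2},N)$. For any fixed $b,C\in\bbR$ and $j\le2$, we obtain
\begin{equation}\label{eq:agmon}
\|e^{Cr/N^2}r^{b+j/2}\nabla^ju\|_{\{r\ge r_0\}}\lesssim\|r^bu\|_{\{r_0/2\le r\le2C_0N^2\}} .
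\end{equation}
In particular, with $S=P_0\chi u=[P_0,\chi]u-\chi Wu$,
\begin{equation}\label{eq:source}
\|\chi u\|^2\lesssim N^3\calN,\qquad \|e^{Cr/N^2}r^{9/4}S\|^2\lesssim\calN .
\end{equation}

\subsection{Angular momentum}

For a set $I$ of integers, let $\Pi_I$ be the projection onto the spherical harmonics of degree $\ell\in I$. The following proposition is the only place where $\beta\ne4$ is used.

\begin{proposition}\label{prop:angular}
Fix $\delta\in(0,1)$ and $B>0$, and put $L=N^\delta$. If $\eta\ge N^{-B}$, then for every $b$
\[
\|r^b\,\Pi_{\ell>8L}\,\chi u\|=O(N^{-\infty})\|f\| .
\]
\end{proposition}

\begin{proof}
Normalize $\|f\|=1$. The derivatives of $\chi u$ are polynomially bounded in $N$, and they are $O(N^{-\infty})$ for $r\ge N^3$. So, by interpolation, the choice of weight and of Sobolev norm does not matter in estimates of size $O(N^{-\infty})$.

\emph{A gap.} On harmonics of degree $\ell$, the operator $P_0$ is a radial Coulomb operator, as in the appendix, with parameter
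\[
m_\ell=\sqrt{(\ell+\tfrac12)^2-\gamma}=\ell+\tfrac12-\frac{\gamma}{2\ell}+O(\ell^{-2}).
\]
The values of $\gamma/2\ell$ for $\ell\in[L,2L]$ and for $\ell\in[4L,8L]$ are small, and the two ranges of values are separated by $|\gamma|/8L$. Let $n=\Re\sfZ/(2\sqrt{\Re\kappa^2})$. It follows that on one of these two intervals, which we call $I_0$, we have $\operatorname{dist}(n-m_\ell-\frac12,\bbZ)\gtrsim1/L$.

Let $\tilde P_0$ be $P_0$ with $\sfZ$ replaced by $\Re\sfZ$. By Lemma \ref{lem:model}(a), $r^{-1}\tilde P_0^{-1}r^{-1}$ is uniformly bounded on the range of $\Pi_{I_0}$. Since $\Im\tilde P_0=-\eta$, so are $\eta^{1/2}\tilde P_0^{-1}r^{-1}$, $\eta^{1/2}r^{-1}\tilde P_0^{-1}$ and $\eta\tilde P_0^{-1}$. The difference $P_0-\tilde P_0=-4iM\eta/r$ is $o(\eta)$ on $\{r\ge L^{1/2}\}$. Hence, for $v=\Pi_{I_0}v$ supported in that set,
\[
\|r^{-1}v\|\lesssim\|rP_0v\| .
\]
Elliptic estimates on dyadic shells give $\|r^{-1}\nabla^2v\|+\|r^{-2}\nabla v\|\lesssim\|r^{-1}\Delta v\|+\|r^{-3}v\|$. As $|\kappa|^2\lesssim L^{-1/2}$, we conclude that
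\begin{equation}\label{eq:gap}
\|rWv\|\lesssim L^{-1/2}\big(\|rP_0v\|+\|r^{-1}v\|\big)\lesssim L^{-1/2}\|rP_0v\| .
\end{equation}

\emph{Iteration.} Let $\chi_1$ be a cutoff to $\{r\ge L^{1/2}\}$ that equals $1$ for $r\ge2L^{1/2}$, and put $u_1=\chi_1u$. The functions $(\chi-\chi_1)u$ and $[P_0+W,\chi_1]u$ are supported in $\{r\le2L^{1/2}\}$. There each angular derivative costs only a factor $L^{1/2}$, so their components with $\ell\ge L$ are $O(N^{-\infty})$.

Suppose $\operatorname{dist}(I,I')\gtrsim L$. We claim that $\Pi_IW\Pi_{I'}u_1=O(N^{-\infty})$. Indeed, $\partial_j$ changes $\ell$ by one, and on each sphere the coefficients of $W$ are within $O(L^{-\infty})$ of polynomials of degree $cL$.

Choose intervals $I_0\supset I_1\supset\dots\supset I_k$ that all contain the middle third $I_*$ of $I_0$, with each $I_{j+1}$ at distance $\gtrsim_kL$ from the complement of $I_j$. The functions $v_j=\Pi_{I_j}u_1$ satisfy
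\[
P_0v_{j+1}=-\Pi_{I_{j+1}}Wv_j+O(N^{-\infty}).
\]
By \eqref{eq:gap}, $\|rP_0v_k\|\lesssim L^{-k/2}N^C$, with $C$ independent of $k$. Hence $\Pi_{I_*}u_1=O(N^{-\infty})$.

Let $J$ be the half-line to the right of the midpoint of $I_*$. Then
\[
(P_0+W)\Pi_Ju_1=[W,\Pi_J]\Pi_{I_*}u_1+O(N^{-\infty})=O(N^{-\infty}).
\]
Since $\|R(\omega)\|\le N^B$, it follows that $\Pi_Ju_1=O(N^{-\infty})$.
\end{proof}

\subsection{The dwell time}

The first lemma expresses the fact that every Kepler orbit of this energy reaches $r\asymp N^2$.

\begin{lemma}\label{lem:morawetz}
For each $a\in(1/2,1)$ there is a $\rho$ such that
\[
\|r^{a/2-1}\chi u\|^2\lesssim\|u\|^2_{K_\rho}+N^{2a-4}\|\chi u\|^2 .
\]
Consequently $\calN\lessapprox\|f\|^2+N^{-3}\|\chi u\|^2$.
\end{lemma}

\begin{proof}
The function $w=r\chi u$ solves $-w''+Uw=rS$, where $U=(\Lambda-\gamma)r^{-2}-\sfZ r^{-1}+\kappa^2$ and $\Lambda=-\Delta_{\mathbb S^2}\ge0$. Pair the equation with $2r^aw'-ar^{a-1}w$ and take real parts. The terms $-w''+(\Re U)w$ give
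\[
\int\Big\langle\big((2-2a)\Lambda r^{a-3}+(2a-1)(\Re\sfZ)\,r^{a-2}-2a(\Re\kappa^2)r^{a-1}+O(r^{a-3})\big)w,w\Big\rangle\dd r .
\]
The first term is nonnegative, and the second is the quantity we want to bound. The third is absorbed by the second where $r\le cN^2$, and it is $O(N^{2a-4}\|w\|^2)$ elsewhere.

Since $\Im U=O(N^{-3})$, \eqref{eq:agmon} shows that $\Im U$ contributes $O(N^{2a-4}\|w\|^2+\|u\|_{K_{2r_0}}^2)$. Also by \eqref{eq:agmon}, the source contributes $O(\int r^{a-7/2}|w|^2+\|u\|^2_{K_{2r_0}})$. The terms with weights $r^{a-3}$ and $r^{a-7/2}$ are absorbed outside a large $K_\rho$.

For the last statement, take $a$ close to $1/2$ and use Proposition \ref{prop:carleman}.
\end{proof}

\begin{lemma}\label{lem:kato}
Let $I\Subset(0,\infty)$, and let $\mathsf B$ be a Hilbert--Schmidt operator defined on $L^2(X)$. Then
\[
\int_I\|\mathsf B(A-\lambda_1-i\eta)^{-1}f\|^2\dd\lambda_1\lessapprox\|\mathsf B\|_{\rm HS}^2\|f\|^2 .
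\]
\end{lemma}

\begin{proof}
It suffices to take $\mathsf B=\langle e,\cdot\rangle$ with $\|e\|=1$. Choose $I'\Subset(0,\infty)$ containing $I$ in its interior. We may replace $f$ by $1_{I'}(A)f$, since the rest of $f$ contributes $O(\|f\|^2)$. Let $\mathfrak m$ be the spectral measure of $1_{I'}(A)f$, and let $p_\eta$ be the Poisson kernel. Proposition \ref{prop:carleman} gives $\sup p_\eta*\mathfrak m\lessapprox\|f\|^2$.

Take $a\in L^2(I)$, and let $\Phi(\zeta)=\int a(\lambda_1)(\zeta-\lambda_1)^{-1}\dd\lambda_1$. This function lies in the Hardy space of the lower half-plane. Since $|\Phi|^2$ is subharmonic,
\begin{align*}
\Big|\int a(\lambda_1)\langle e,(A-\lambda_1-i\eta)^{-1}1_{I'}(A)f\rangle\dd\lambda_1\Big|^2
&\le\int|\Phi(\zeta-i\eta)|^2\dd\mathfrak m(\zeta)\\
&\le\int|\Phi(\zeta-i0)|^2(p_\eta*\mathfrak m)(\zeta)\dd\zeta\lessapprox\|a\|^2\|f\|^2 .
\end{align*}
The claim follows by duality.
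\end{proof}

For a function $G$ of $\nu$, we define its size over the $n$th period, at height $y$, by
\[
[G]_{n,y}=\int_n^{n+1}\sup_{y/2\le y'\le2y}|G(\xi+iy')|\dd\xi .
\]

\begin{proposition}\label{prop:dwell}
For large $n$ and $0<y\le1$, we have $[\calN]_{n,y}\le C_\eps(n/y)^\eps\|f\|^2$.
\end{proposition}

\begin{proof}
Normalize $\|f\|=1$. Since $\calN$ is subharmonic in $\nu$, it suffices to integrate along horizontal lines in the $\lambda$-plane. That is, we must show that
\[
n^3\int_{I_n}\calN\dd\lambda_1\lessapprox1
\]
when $\eta\lesssim n^{-3}$ and $I_n$ is an interval of length $O(n^{-3})$ about the point where $\nu=n$. Fix a small $\delta>0$.

We first give a crude bound, valid for all $n$. By \eqref{eq:agmon}, $\calN\lesssim1+\|u\|^2_{K_\rho}$ with $\rho=Cn^2$. Write $u=(A+1)^{-1}(f+(\lambda+1)u)$. By interior regularity, the operator $1_{K_\rho}(A+1)^{-1}$ maps $L^2$ to $L^\infty$, uniformly in $\rho$. So its squared Hilbert--Schmidt norm is $O(\rho^3)$. Lemma \ref{lem:kato} then gives the bound $\lessapprox n^9$. This is $\lessapprox\eta^{-9\delta}$ if $n\le\eta^{-\delta}$ or if $n$ is bounded.

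Now suppose that $n\ge\eta^{-\delta}$ and that $n$ is large, and put $L=n^\delta$. Let $H=-\Delta-\sfZ_n/r$ on $\bbR^3$, where $\sfZ_n$ is the value of $\sfZ$ at $\nu=n$. Then
\[
(H+\kappa^2)\chi u=S'=S+\gamma r^{-2}\chi u+O(n^{-3})r^{-1}\chi u,
\]
and $\|rS'\|^2\lesssim\calN$ by \eqref{eq:source}.

Let $\Pi$ project onto the eigenfunctions of $H$ with $\ell\le9L$ and with principal quantum number within $2L$ of $n$. Its rank is $O(L^3)$, and it does not depend on $\lambda$. Lemma \ref{lem:model}(b) and Proposition \ref{prop:angular} give
\[
\|\chi u\|^2\lesssim\|\Pi\chi u\|^2+n^3L^{-1}\calN+1 .
\]
Insert this in Lemma \ref{lem:morawetz}. Since $L\ge\eta^{-\delta^2}$, the term $L^{-1}\calN$ can be absorbed, and we get
\[
\calN\lessapprox1+n^{-3}\|\Pi\chi u\|^2 .
\]
Lemma \ref{lem:kato}, with $\mathsf B=\Pi\chi$, now gives the bound $\lessapprox L^3\lesssim\eta^{-\delta}$. As $\delta$ is arbitrary, the proof is complete.
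\end{proof}

\section{The situation at threshold}\label{sec:threshold}

We now write $u(\nu)=R(\omega(\nu))f$, with $f$ smooth, and we take $[\,\cdot\,]_{n,y}$ with respect to the norm $\|\cdot\|_*$.

\begin{proposition}\label{prop:period}
For large $n$ and $0<y\le1$,
\begin{equation}\label{eq:variation}
[\partial_\nu u]_{n,y}\lesssim(n/y)^\eps .
\end{equation}
If in addition $y\ge n^{-3}$, then
\begin{equation}\label{eq:period}
[u(\cdot+1)-u]_{n,y}\lesssim n^{-3+\eps}.
\end{equation}
\end{proposition}

\begin{proof}
We first pair with a test function $g$. We have $\partial_\lambda(g,u)=(Rg,Rf)$. By \eqref{eq:hor} and \eqref{eq:source},
\begin{equation}\label{eq:scalar1}
|\partial_\nu(g,u)|\lesssim\sqrt{\calN_f(\nu)\calN_g(\nu)} .
\end{equation}
We claim that, if $\Im\nu\gtrsim N^{-3}$, then also
\begin{equation}\label{eq:scalar2}
|(g,u(\nu+1)-u(\nu))|\lesssim N^{-3+\eps}\sqrt{\calN_f(\nu)\calN_g(\nu+1)} .
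\end{equation}

Let primes denote quantities at $\nu+1$, and let $u'=R(\omega')g$. The left side of \eqref{eq:scalar2} equals $|(\lambda-\lambda')(u',u)|$, and $\lambda-\lambda'=O(N^{-3})$. The region near the horizon is handled by \eqref{eq:hor}, and the compact region is immediate. In the end we have
\[
(\lambda-\lambda')\varrho=P_0'-P_0+O(N^{-3}r^{-2}).
\]
So it remains to bound $\int(P_0'-P_0)\chi^2uu'\dd x$. The trivial bound is larger than the claimed one by a factor $N^3$. Thus we must show that $u$ and $u'$ are almost orthogonal.

By Proposition \ref{prop:angular}, we may discard the harmonics with $\ell>9L$, where $L=N^\delta$ and $\delta$ is small. Expand in real spherical harmonics, and let $s=\log r$. Let $v$, $v'$, $G$, $G'$ be corresponding components of $r^{1/2}\chi u$, $r^{1/2}\chi u'$, $r^{5/2}S$, $r^{5/2}S'$. Then
\[
v_{ss}=U_\nu v-G,\qquad v'_{ss}=U_{\nu+1}v'-G',\qquad U_\nu=m_\ell^2-2\kappa\nu r+\kappa^2r^2 .
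\]
The integral we want is the sum of $\int(U_{\nu+1}-U_\nu)vv'\dd s$ over the harmonics.

Let $\mathbf v=(v,v_s)$, let $\{\cdot,\cdot\}$ denote the determinant, and let $\calJ$ be the matrix of Lemma \ref{lem:ladder}. It intertwines the two homogeneous equations. Therefore
\begin{align*}
\partial_s\{\calJ\mathbf v,\mathbf v'\}&=-\{\calJ(0,G),\mathbf v'\}-\{\calJ\mathbf v,(0,G')\},\\
\partial_s\{\mathbf v,\mathbf v'\}&=(U_{\nu+1}-U_\nu)vv'-\{(0,G),\mathbf v'\}-\{\mathbf v,(0,G')\}.
\end{align*}
By \eqref{eq:agmon}, both left sides integrate to zero. We subtract the two identities and use the bound on $\calJ-1$ in Lemma \ref{lem:ladder}. With $|\mathbf v|\le|v|+r^{-1/2}|v_s|$, this gives
\[
\Big|\int(U_{\nu+1}-U_\nu)vv'\dd s\Big|\lesssim\frac{L^3}{N^3}\int r^{3/2}e^{Cr/N^2}\big(|G||\mathbf v'|+|\mathbf v||G'|\big)\dd s .
\]
Summed over the harmonics, both $\int r^{5/2}e^{2Cr/N^2}|G|^2\dd s$ and $\int r^{1/2}|\mathbf v|^2\dd s$ are $O(\calN)$, by \eqref{eq:source} and \eqref{eq:agmon}. The same holds for the primed quantities. So the Cauchy--Schwarz inequality proves \eqref{eq:scalar2}.

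By Proposition \ref{prop:dwell}, the two claimed bounds hold after pairing with $g$, with a factor $\|g\|$ on the right. Take a slightly larger smooth domain $K'\Supset K$. Its Dirichlet eigenfunctions, divided by the squares of the eigenvalues, give functions $g_j$ with
\[
\sum_j\|g_j\|<\infty,\qquad \|v\|_{H^{-4}(K')}\lesssim\sum_j|(g_j,v)| .
\]
So the bounds hold in $H^{-4}(K')$. Finally, $A-\lambda$ maps both $\partial_\nu u$ and $u(\nu+1)-u(\nu)$ to $O(N^{-3})$ times a value of $u$. Interior regularity and Proposition \ref{prop:carleman} now give the bounds in $H^k(K)$.
\end{proof}

\begin{theorem}\label{thm:threshold}
There is a function $F(\nu)=\sum_{q\ge0}F_qe^{2\pi iq\nu}$, holomorphic in $\Im\nu>0$ with values in $C^\infty(X^\circ)$, such that
\begin{align}
[u-F]_{n,y}&\lesssim n^{-2+\eps}&&\text{for }n^{-3}\le y\le1\text{ and large }n,\label{eq:close}\\
\|u(\nu)-F(\nu)\|_*&\lesssim|\nu|^{-2/3}&&\text{for }\Im\nu\ge1,\ \arg\nu\le0.26\pi\text{ and large }|\nu|,\label{eq:open}\\
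\sup_\xi\|F(\xi+iy)\|_*+\int_0^1\|\partial_\nu F(\xi+iy)\|_*\dd\xi&\lesssim y^{-\eps}&&\text{for }0<y\le1.\label{eq:besov}
\end{align}
Moreover $(A-\mu^2)F_0=f$, and for $q\ge1$ we have $(A-\mu^2)F_q=0$ and $\|F_q\|_*\lesssim q^{-1+\eps}$.
\end{theorem}

\begin{proof}
By \eqref{eq:period} and the mean value inequality, $F(\nu)=\lim_{j\to\infty}u(\nu+j)$ exists locally uniformly for $0<\Im\nu<2$. It is periodic and satisfies \eqref{eq:close}.

To go higher, let $D(\nu)=u(\nu+1)-u(\nu)$ and $\zeta=\nu-n_0-i$, with $n_0$ large. Work in the sector $0\le\arg\zeta\le2\pi/5$. By Proposition \ref{prop:carleman} and Cauchy's estimate, $\|D\|_*\lesssim|\nu|^\eps$ in the sector, and $\|D\|_*\lesssim|\nu|^{-1+\eps}$ on its upper edge. By \eqref{eq:period}, $\|D\|_*\lesssim|\nu|^{-3+\eps}$ on its lower edge. The function $(\arg\zeta)\log|\zeta|$ is harmonic, so the Phragm\'en--Lindel\"of principle gives
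\[
\|D\|_*\lesssim|\zeta|^{-3+\eps+5(\arg\zeta)/\pi}.
\]
Summing over the points $\nu+j$ extends $F$ to the upper half-plane and proves \eqref{eq:open}. It also shows that $F$ grows at most polynomially as $\Im\nu\to\infty$. So $F$ has no negative Fourier modes.

For \eqref{eq:besov}, take $n\asymp y^{-2}$. By \eqref{eq:close} and Cauchy's estimates, $u-F$ and its derivative are $O(1)$ on the $n$th period. Now use Proposition \ref{prop:carleman} and \eqref{eq:variation}. Taking $y=1/q$ in \eqref{eq:besov} gives the bound on $F_q$. Finally, $(A-\lambda)u=f$ implies $(A-\mu^2)F=f$, which gives the equations for the $F_q$.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

We apply Theorem \ref{thm:threshold} to $f=\phi_1-i\mu\phi_0$, and we set
\[
\Psi_q=\pi^{-1}e^{i\pi/4}(2\pi\mu/3)^{1/2}(2\pi Mq)^{1/3}F_q .
\]
The bound on $\Psi_q$ in (I) follows at once.

\subsection{Reduction to the periodic function}

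Let $t\in[T,2T]$. Call a function $e(t)$ \emph{negligible} if
\[
\sup_{T\le t\le2T}\|e(t)\|_*+\int_T^{2T}\|e(t)\|_*^2\dd t\lesssim T^{-4/5+\eps}.
\]
Negligible terms affect neither (I) nor (II), because $4/5>2/3$ and $4/5>111/140$. Any term of size $O(T^{-1+\eps})$ is negligible.

Fix $\omega_1>\mu$. In Stone's formula for $1_{(\omega_1^2,\infty)}(A)\phi$, powers of $A$ applied to the data give arbitrary decay in $\omega$. So one integration by parts, justified by (A3) and Proposition \ref{prop:away}, shows that this part of $\phi$ is $O(1/t)$. We make no other use of (A3).

Let $\hat\phi(\omega)=R(\omega)(\phi_1-i\omega\phi_0)$. Then
\[
1_{[0,\omega_1^2]}(A)\phi(t)=\frac1{2\pi}\oint e^{-it\omega}\hat\phi(\omega)\dd\omega,
\]
where the contour is clockwise and crosses $\bbR$ at $\pm\omega_1$. Take its lower half to be three sides of a rectangle of depth $1$. This half contributes $O(1/t)$.

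Push the upper half down onto the real axis where $|\Re\omega|>\mu$, and onto the line $\Im\omega=1/T$ in between. This is allowed by Propositions \ref{prop:carleman} and \ref{prop:away}. The real segments contribute $O(1/t)$, by Proposition \ref{prop:away}. The vertical segments at $\pm\mu$ contribute $O(T^{-1+\eps})$, by Proposition \ref{prop:carleman}. Since the data are real, we are left with
\[
\frac1\pi\Re\int_{\Gamma_1\cup\Gamma_2}e^{-it\omega}\hat\phi(\omega)\dd\omega .
\]
Here $\Gamma_1$ and $\Gamma_2$ are the parts of the line $\Im\omega=1/T$ over $[0,\mu-T^{-2/5}]$ and $[\mu-T^{-2/5},\mu]$. On both we have $\|\hat\phi\|_*\lesssim T^\eps$.

The segment $\Gamma_1$ meets $O(T^{1/5})$ periods of $\nu$. By \eqref{eq:variation} and Proposition \ref{prop:away}, the $L^1(\Gamma_1)$ norm of $\partial_\omega\hat\phi$ is $O(T^{1/5+\eps})$. By Cauchy's estimate, its supremum is $O(T^{1+\eps})$. Integration by parts and Plancherel's theorem then show that $\Gamma_1$ gives a negligible contribution.

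On $\Gamma_2$ we have
\[
|\nu|\gtrsim T^{1/5},\qquad \Im\nu\asymp|\nu|^3/T,\qquad \arg\nu\le\pi/4+o(1),
\]
and $\hat\phi=u+O(T^{-2/5+\eps})$. We use \eqref{eq:close} where $\Im\nu\le1$. We use \eqref{eq:open} on the rest of $\Gamma_2$, which has length $O(T^{-2/3})$. This gives
\[
\int_{\Gamma_2}\|\hat\phi-F\|_*\,|\mathrm d\omega|\lesssim T^{-4/5+\eps}+\sum_{n\gtrsim T^{1/5}}n^{-5+\eps}+T^{-8/9}\lesssim T^{-4/5+\eps}.
\]
The integrand is $O(T^\eps)$, so this error is negligible too. The constant term $F_0$ contributes $O(1/t)$. Thus, modulo negligible terms,
\begin{equation}\label{eq:reduced}
\phi(t)=\frac1\pi\Re\int_{\Gamma_2}e^{-it\omega}\big(F(\nu)-F_0\big)\dd\omega .
\end{equation}

\subsection{Asymptotics in mean square}

Let $F^{>Q}=\sum_{q>Q}F_qe^{2\pi iq\nu}$. Consider the part of $\Gamma_2$ on which $|\nu|\asymp N$, with $N$ dyadic, and put $y=N^3/T$. We use Parseval's identity on each period, together with subharmonicity to allow for the variation of $\Im\nu$. On this part,
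\[
\int\|\partial_\omega F^{>Q}\|_*^2\,|\mathrm d\omega|\lesssim N^4\sum_{q>Q}q^\eps e^{-cqy}\lesssim T^{4/3}y^{1/3-\eps}e^{-c'Qy}.
\]
The sum over dyadic $N$ is $O(T^{4/3}Q^{-1/3+\eps})$. Now integrate by parts in \eqref{eq:reduced}; the boundary terms are negligible. By Plancherel's theorem, the contribution of $F^{>Q}$ has squared $L^2[T,2T]$ norm $O(T^{-2/3}Q^{-1/3+\eps})$, up to negligible terms.

For $1\le q\le Q$, move $\Gamma_2$ down to the real axis, at a cost $O(1/t)$. The phase is
\[
-t\omega+2\pi q\nu=-\mu t+\frac{t\kappa^2}{2\mu}+\frac{2\pi qM\mu^2}\kappa+O(t\kappa^4+\kappa).
\]
It has one critical point, at $\kappa\sim\mu(2\pi qM/t)^{1/3}$. There its value is $\Theta_q(t)+O(t^{-1/3})$, and its second derivative in $\kappa$ is asymptotic to $3t/\mu$. Away from $\kappa\asymp t^{-1/3}$, its $\omega$-derivative is monotone and $\gtrsim t$ in absolute value. So stationary phase gives
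\[
\int_{\Gamma_2}e^{-it\omega+2\pi iq\nu}\dd\omega=e^{i\pi/4}(2\pi\mu/3)^{1/2}(2\pi Mq)^{1/3}\,t^{-5/6}e^{i\Theta_q(t)}+O_q(t^{-1}).
\]
This proves (I).

\subsection{Pointwise decay}

Exponent pairs form a convex set that contains $(2/7,4/7)$ \cite{GK}. By \cite{Bo} it also contains $(13/84+\eps,55/84+\eps)$. Combining these with weights $2/5$ and $3/5$ gives the pair $(k+\eps,3k+\eps)$, where $k=29/140$.

The derivative of $n\mapsto t\omega(n+\xi)$ is $cn^{-3}t\,(1+O(1/n))$, and the higher derivatives behave accordingly. So the definition of an exponent pair \cite[Chapter 3]{GK} gives
\begin{equation}\label{eq:expsum}
\Big|\sum_{N\le n<N'}e^{-it\omega(n+\xi)}\Big|\lesssim t^\eps(t/N^3)^kN^{3k}+N^3/t\lesssim t^{k+\eps},
\end{equation}
uniformly for $\xi\in[0,1]$, large $N\le t^{1/3+\eps}$, and $N'\le2N$.

Take $T=t$ in \eqref{eq:reduced}. Where $\Im\nu\ge t^\eps$, the integrand is $O(t^{-\infty})$. Deform the rest of $\Gamma_2$ into a staircase in the $\nu$-plane. Its steps lie over dyadic intervals $[N,2N]$, at height $y=N^3/t$. On the staircase $t\Im\omega=O(1)$, and by \eqref{eq:besov} the vertical pieces contribute $O(t^{-1+\eps})$.

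On a step, integrate by parts and use the periodicity of $F$. Up to boundary terms of size $O(t^{-1+\eps})$, we get
\[
\frac1{it}\int_0^1\partial_\nu F(\xi+iy)\sum_{N\le n<2N}e^{-it\omega(n+\xi+iy)}\dd\xi .
\]
The ratio $e^{-it\omega(n+\xi+iy)}/e^{-it\omega(n+\xi)}$ is bounded and has bounded variation in $n$. So partial summation, \eqref{eq:expsum} and \eqref{eq:besov} bound the step by $t^{-1+k+\eps}$. There are $O(\log t)$ steps, and $1-k=111/140$. This proves (II).

\subsection{The tail does not vanish}

Suppose that $F_q=0$ for all $q\ge1$, and put $u_0=F_0$. Let
\[
\Phi(v)=\Im\int\bar v\,\langle\nabla\chi,\nabla v\rangle_h\,\alpha\dd h
\]
be the outward flux. Green's formula gives $\Phi(u)=\eta\int\chi|u|^2\dd V$, and by \eqref{eq:source} this is $O(y\calN)$.

Let $y\to0$ with $n\asymp y^{-2}$. By Proposition \ref{prop:dwell}, we can choose points of the $n$th period at which $y\calN\to0$. By \eqref{eq:close}, $u\to u_0$ along these points. Hence $\Phi(u_0)=0$.

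Now fix $y=1$. Then $u=u_0+O(N^{-2+\eps})$ locally, and therefore
\[
N^{-3}\|\chi u\|^2\lesssim\Phi(u)=O(N^{-2+\eps}).
\]
By Lemma \ref{lem:morawetz} with $a=3/4$, the norm $\|r^{-5/8}\chi u\|$ stays bounded as $N\to\infty$. So $r^{-5/8}\chi u_0\in L^2$.

As in \cite[\S4]{Su}, multiplication by $r$ and conjugation by a density turn $(A-\mu^2)u_0=0$ into a Schr\"odinger equation at the positive energy $2M\mu^2$. The new equation lives on an asymptotically conic end with radial variable $\tilde r=r^{1/2}$, and its potential is $O(\tilde r^{-2})$. The function $u_0$ becomes an element of $\tilde r^{1/4}L^2$. Rellich's theorem says that a solution in $\tilde r^{s}L^2$ with $s<1/2$ vanishes near infinity \cite{Me,IS}. Thus $u_0=0$ for large $r$, and $(A-\mu^2)u_0=f$.

It remains to exhibit an $f$ that is not of this form. Take $f\ge0$, not identically zero, supported in a small ball. By unique continuation, $u_0$ would be supported in that ball. Then $f$ would be orthogonal to every solution of $Av=\mu^2v$ defined near the ball. This is impossible, since a small ball carries a positive solution. On Kerr we can take the ball on the axis and $f$ axisymmetric. This proves (III) and completes the proof of Theorem \ref{thm:main}.\qed

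\appendix
\section{The model ODE}

For $m\ge1/2$, and for real $\sfZ$ in a compact subset of $(0,\infty)$, let
\[
H_m=-\partial_r^2+(m^2-\tfrac14)r^{-2}-\sfZ r^{-1}
\]
be the Friedrichs extension on $L^2(0,\infty)$. Its eigenvalues are $E_j=-\sfZ^2/4j^2$, for $j\in m+\frac12+\bbZ_{\ge0}$. The rest of its spectrum is absolutely continuous and equals $[0,\infty)$.

\begin{lemma}\label{lem:model}
Let $\zeta\in\mathbb C$ satisfy $\Re\zeta=-\sfZ^2/4n^2$, with $n\ge2$ real.
\begin{enumerate}[label=(\alph*)]
\item $\|r^{-1}(H_m-\zeta)^{-1}r^{-1}\|\lesssim m^{-1}\big(\log n+\operatorname{dist}(n-m-\frac12,\bbZ)^{-1}\big)$.
\item Let $1\le L\le n$, and let $\Pi$ project onto the eigenfunctions with $|j-n|\le L$. Then $\|(1-\Pi)(H_m-\zeta)^{-1}r^{-1}\|^2\lesssim n^3/L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_j$ be the normalized eigenfunctions. Differentiating $E_j$ in $m$ gives $\|r^{-1}e_j\|^2=\sfZ^2/(4mj^3)$.

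At energy $k^2>0$, the spectral density is $(\pi k)^{-1}e_k\otimes e_k$. Here $e_k$ is the regular Coulomb wave, with asymptotics \cite[\S33.2]{DLMF}
\[
e_k\sim\sin\Big(kr+\frac{\sfZ}{2k}\log2kr+\delta_m\Big),\qquad \delta_m=\arg\Gamma\Big(m+\frac12-\frac{i\sfZ}{2k}\Big)-\frac\pi2\Big(m-\frac12\Big).
\]
Differentiate the equation for $e_k$ in $m$, and integrate the Wronskian of $e_k$ and $\partial_me_k$. This gives $2m\|r^{-1}e_k\|^2=-k\,\partial_m\delta_m$. The right side is $O(k)$, because $\Im(\Gamma'/\Gamma)(z)$ is bounded for $\Re z\ge1$. So the density, with a factor $r^{-1}$ on each side, has norm $O(1/m)$.

By Hardy's inequality, $H_m+C\ge m^2/2r^2$. So the spectrum in $[1,\infty)$ contributes $O(m^{-2})$ to both quantities. The remaining contributions to (a), with $p=1$, and to (b), with $p=2$, are at most
\[
\frac Cm\Big(\sum_j\frac{j^{-3}}{|j^{-2}-n^{-2}|^p}+\int_0^1\frac{\mathrm dE}{(E+n^{-2})^p}\Big).
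\]
In (b), the sum is restricted to $|j-n|>L$. Both bounds follow.
\end{proof}

In the last lemma $\nu$ is complex, $N=\Re\nu$ is large, $\Im\nu$ is bounded, and $|m|\le N^{1/2}$. Let $\kappa$ and $\kappa'$ correspond to $\nu$ and $\nu+1$ under \eqref{eq:nu}. With $r=e^s\ge1$, put
\[
U_\nu=m^2-2\kappa\nu r+\kappa^2r^2,\qquad \varpi=(|m|^2+r+r^2/N^2)^{1/2},
\]
and define $U_{\nu+1}$ in the same way from $\kappa'$ and $\nu+1$. Measure Cauchy data $\mathbf v=(v,v_s)$ by $|\mathbf v|=|v|+|v_s|/\varpi$.

\begin{lemma}\label{lem:ladder}
There is a smooth matrix function $\calJ(s)$ with the following properties. If $v$ solves $v_{ss}=U_\nu v$, then $\calJ\mathbf v$ is the Cauchy data of a solution of $v_{ss}=U_{\nu+1}v$. Moreover,
\[
\|\calJ-1\|\lesssim(\varpi/N)^3e^{C\varpi/N}.
\]
\end{lemma}

\begin{proof}
Let $p=\nu+\frac12$ and $b=p-\kappa r$, so that $U_\nu=b^2-b_s+m^2-p^2$. If $v_{ss}=U_\nu v$, then $v_s+bv$ solves the equation with potential
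\[
b^2+b_s+m^2-p^2=m^2-2\kappa(\nu+1)r+\kappa^2r^2 .
\]
Put $d=\log(\kappa'/\kappa)=-1/p+O(N^{-3})$. Solutions are entire in $s$, so we may define
\[
\hat v(s)=p^{-1}(v_s+bv)(s+d).
\]
This function solves $\hat v_{ss}=U_{\nu+1}\hat v$.

The equation gives $|\partial_s^jv(s')|\lesssim\varpi^je^{C\varpi|s'-s|}|\mathbf v(s)|$ for $|s'-s|\le2$. Expand $\hat v$ to second order in $d$. Modulo $O((\varpi/N)^3e^{C\varpi/N}|\mathbf v|)$, we find
\[
\hat v\equiv v+\Big(d+\frac1p\Big)v_s+\Big(\frac{d^2}2+\frac dp\Big)v_{ss}-\frac{\kappa r}pv\equiv v-\frac{U_\nu}{2p^2}v-\frac{\kappa r}pv\equiv\Big(1-\frac{m^2}{2p^2}\Big)v .
\]
In the last step the two terms of size $r/N^2$ cancel, because $\nu/p=1+O(1/N)$.

The same bound holds on the complex disc of radius $1/\varpi$ about $s$. So Cauchy's estimate gives the corresponding bound for $\hat v_s$. Let $\calJ$ be the map $(v,v_s)\mapsto(1-m^2/2p^2)^{-1}(\hat v,\hat v_s)$.
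\end{proof}

\end{document}
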